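\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\numberwithin{equation}{section}

\begin{document}

\title{Thin elastic plates supported over small areas:\\
a short proof of the weighted Korn inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The weighted anisotropic Korn inequality of Buttazzo, Cardone and Nazarov, for
a plate of thickness $h$ fixed along its edge and on an area of diameter
$O(h)$, is proved by integration by parts and the scalar Friedrichs inequality.
An explicit test function reaches the whole thickness at once, so that neither
the classical Korn inequality, nor a covering by cubes, nor rigid motions are
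needed. As a consequence, for a plate with a free edge and several small
supports, the factor $1+|\ln h|$ in their estimate is lowered to the optimal
$(1+|\ln h|)^{1/2}$.
\end{abstract}

\section{Introduction}

\subsection{The plate and its support}

Let $\omega\subset\mathbb{R}^{2}$ be a bounded smooth domain which contains the
origin $\mathcal{O}$, and let $\theta\subset\mathbb{R}^{2}$ be a nonempty
bounded open set, possibly disconnected. In the coordinates
$x=(y,z)\in\mathbb{R}^{2}\times\mathbb{R}$, the plate, its lateral side and the
support area are
\[
\Omega_{h}=\omega\times(-h/2,h/2),\qquad
\upsilon_{h}=\partial\omega\times(-h/2,h/2),\qquad
\theta_{h}=(h\theta)\times\{-h/2\}.
\]
Here $h\in(0,h_{0}]$, and $h\overline{\theta}\subset\omega$ for all such $h$.
For a displacement field $u=(u',u_{3})$, $u'=(u_{1},u_{2})$, the strain tensor
$\varepsilon(u)$ has the entries
$\varepsilon_{jk}(u)=\frac12(\partial_{j}u_{k}+\partial_{k}u_{j})$. Its
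Euclidean norm equals that of the Mandel--Voigt column $D(\nabla)u$ used in
\cite{BCN}.

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the scalar product in
$L^{2}(\Omega_{h})$, $\|\cdot\|_{G}$ for the norm in $L^{2}(G)$, and
$\mathbb{B}_{R}$ for the disk $\{|y|<R\}$. Boundary values are traces. The
constants $c$ depend on the fixed geometric data and on $h_{0}$, but never on
$h$ or on the functions being estimated.

\subsection{Formulation of the inequality}

Consider the weights
\[
s_{h}(y)=h+\operatorname{dist}(y,\partial\omega),\qquad
S_{hq}(y)=(h^{2}+|y|^{2})^{-q/2}\big(1+|\ln(h^{2}+|y|^{2})|\big)^{-1},
\quad q=1,2,
\]
and the norm
\begin{equation}\label{norm}
\begin{split}
|||u;\Omega_{h}|||_{\bullet}^{2}=\int_{\Omega_{h}}\Big[&|\nabla_{y}u'|^{2}
+|\partial_{z}u_{3}|^{2}+\frac{S_{h1}^{2}}{s_{h}^{2}}|u'|^{2}\\
&+\frac{h^{2}S_{h1}^{2}}{s_{h}^{2}}
\big(|\partial_{z}u'|^{2}+|\nabla_{y}u_{3}|^{2}\big)
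+\frac{h^{2}S_{h2}^{2}}{s_{h}^{4}}|u_{3}|^{2}\Big]\,dx .
\end{split}
\end{equation}
The main inequality of Buttazzo, Cardone and Nazarov
\cite[Theorem 2, \S2.2]{BCN} states that
\begin{equation}\label{korn}
|||u;\Omega_{h}|||_{\bullet}\leq K_{\bullet}\|\varepsilon(u)\|
\end{equation}
for all $u\in H^{1}(\Omega_{h})^{3}$ vanishing on
$\upsilon_{h}\cup\theta_{h}$, with $K_{\bullet}$ independent of $h$. It is the
basis of the error estimates in \cite{BCN2}. Our purpose is to give a short
and elementary proof of (\ref{korn}). The boundary layers studied in
\cite[\S3]{BCN} are not considered here.

\subsection{Earlier work and the new test function}

The inequality without $s_{h}$ and $S_{hq}$ is due to Shoikhet \cite{Sh}. The
weight $s_{h}$ was introduced by Nazarov \cite{Na92}, whose technique is
surveyed in \cite{Na08}. The only proof of (\ref{korn}) known to us, that of
\cite{BCN}, follows this technique. Other weighted Korn inequalities for thin
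domains are found in \cite{HM,HR}. They involve nonnegative powers of the
distance to a part of the boundary and do not include (\ref{korn}).

The difficulty is to bound $\partial_{z}u_{i}$ and $\partial_{i}u_{3}$
separately when only their sum is a strain. Integrating their product by parts
gives the harmless product $\partial_{i}u_{i}\,\partial_{z}u_{3}$, but also
integrals over the free bases. In \cite{BCN} the field is first cut off near
$\theta_{h}$ with the help of the classical Korn inequality. The integrals over
the bases are then removed by a cut-off in $z$, which yields estimates in
$\Omega_{h/2}$ only. To recover $\Omega_{h}$, the plate is covered by cubes,
the classical Korn inequality is applied in each of them, and the six
coefficients of the local rigid motion are estimated and inserted in every term
of (\ref{norm}).

We keep from \cite{Na92,BCN} the integration by parts, the use of Hardy
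inequalities, and the order in which the terms of (\ref{norm}) are treated. The
change is that, instead of multiplying $u_{i}$ by a cut-off function, we
subtract from it an explicit function $Tu_{i}$ with the same boundary values.
It is made of the two halves of $u_{i}$, each stretched over the full
thickness. Stretching reduces the $L^{2}$-norm of the $z$-derivative by the
factor $2^{-1/2}$, up to a lower-order term, so the error can be absorbed. The
estimate is thus obtained directly in $\Omega_{h}$. Both cut-offs, the cubes,
the rigid motions and both uses of the classical Korn inequality disappear.

Two classical ideas are related to this construction. Nitsche \cite{Ni} uses
dilations of the normal variable to build an extension operator which preserves
bounds on the strain. Kondratiev and Oleinik \cite{KO}, and later \cite{HM},
subtract the harmonic function with the same boundary values, which then
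requires estimates of its own.

\subsection{Architecture of the paper}

Section \ref{s2} contains the complete proof of (\ref{korn}). Apart from basic
properties of Sobolev functions, it quotes only the scalar Friedrichs
inequality in one fixed cylinder. Section \ref{s3} is a supplement. There we
deduce the second Korn inequality of \cite{BCN}, for a plate with a free edge,
and find the exact order of its constant.

\section{The weighted anisotropic inequality of Korn's type\label{s2}}

\subsection{Two Hardy-type inequalities}

Fix $R\geq3$ with $\overline{\theta}\subset\mathbb{B}_{R}$, and put
\[
\rho=(h^{2}+|y|^{2})^{1/2},\qquad \ell=\ln(M/\rho),\qquad
\sigma_{q}=\rho^{-q}\ell^{-1},\qquad w_{q}=s_{h}^{-q}\sigma_{q},\qquad q=1,2.
\]
The number $M$ is taken so large that $\ell\geq2$ in
$\omega\cup\mathbb{B}_{Rh_{0}}$ for all $h\leq h_{0}$. Then
$c^{-1}\sigma_{q}\leq S_{hq}\leq c\sigma_{q}$ in $\omega$, so we may replace
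$s_{h}^{-q}S_{hq}$ by $w_{q}$ in (\ref{norm}). The functions $s_{h}$ and $\rho$
are $1$-Lipschitz, each is at least $h$, and their sum is at least
$\operatorname{dist}(\mathcal{O},\partial\omega)$. Since
$\nabla\ln\sigma_{1}=-(1-\ell^{-1})\rho^{-1}\nabla\rho$, it follows that
\begin{equation}\label{slow}
h|\nabla\sigma_{1}|\leq\sigma_{1},\qquad h|\nabla w_{1}|\leq2w_{1},\qquad
hw_{1}\leq c .
\end{equation}

The next assertion combines Hardy's inequality with variants of its logarithmic
form, which goes back to Leray \cite{Le}. The method of proof is the usual one.

\begin{proposition}\label{hardy}
If $f\in H^{1}(\Omega_{h})$ vanishes on $\upsilon_{h}$, then
\begin{equation}\label{H1}
\|w_{1}f\|\leq c\|\nabla_{y}f\| .
\end{equation}
If $f$ also vanishes on $\theta_{h}$, then
\begin{equation}\label{H2}
\|w_{2}f\|\leq c\|w_{1}\nabla f\| .
\end{equation}
\end{proposition}

\begin{proof}
Let $n=\operatorname{dist}(y,\partial\omega)$. Fix a small $\delta>0$ such that
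in the collar $\{n<\delta\}$ the normal coordinates are regular and
$c^{-1}\leq\sigma_{q}\leq c$. On almost every inward normal, integration by
parts gives
\[
(2q-1)\int_{0}^{\delta}(h+n)^{-2q}f^{2}\,dn\leq
2\int_{0}^{\delta}(h+n)^{1-2q}f\,\partial_{n}f\,dn .
\]
By the Cauchy--Schwarz inequality, the norm of $s_{h}^{-q}f$ over the collar is
at most $c\|s_{h}^{1-q}\nabla_{y}f\|$, as required. Outside the collar
$w_{q}\leq c\sigma_{q}$, and $\sigma_{1}\leq cw_{1}$ throughout $\omega$. It
therefore remains to prove (\ref{H1}) and (\ref{H2}) with $\sigma_{q}$ in place
of $w_{q}$.

We use the identity
\begin{equation}\label{div}
\int_{\omega}f^{2}\operatorname{div}F\,dy
=-2\int_{\omega}f\,F\cdot\nabla_{y}f\,dy,
\end{equation}
valid for almost every $z$, with $F_{1}=\rho^{-2}\ell^{-1}y$ and
$F_{2}=-\rho^{-4}\ell^{-2}y$. Let $\tau=|y|^{2}/\rho^{2}\in[0,1)$. Since
$y\cdot\nabla\rho=\tau\rho$ and $y\cdot\nabla\ell=-\tau$, we have
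\begin{align}
|F_{1}|&\leq\sigma_{1}, &
\operatorname{div}F_{1}&=\sigma_{1}^{2}\big(\tau+2\ell(1-\tau)\big)
\geq\sigma_{1}^{2},\label{F1}\\
|F_{2}|&\leq\sigma_{1}\sigma_{2}, &
\operatorname{div}F_{2}&=\sigma_{2}^{2}\big(4\tau-2-2\tau/\ell\big)
\geq\sigma_{2}^{2}(3\tau-2).\label{F2}
\end{align}
From (\ref{div}) and (\ref{F1}) we get
$\|\sigma_{1}f\|\leq2\|\nabla_{y}f\|$, which proves (\ref{H1}).

Extend $f$ by zero to $y\notin\omega$, and let
$Q=\mathbb{B}_{Rh}\times(-h/2,h/2)$. We have $3\tau-2\geq-2$ in $Q$, and
$3\tau-2\geq1/2$ outside $Q$, where $\tau\geq9/10$. Hence (\ref{div}) and
(\ref{F2}) give
\begin{equation}\label{almost}
\|\sigma_{2}f\|^{2}\leq4\|\sigma_{2}f\|\,\|\sigma_{1}\nabla_{y}f\|
+5\|\sigma_{2}f\|_{Q}^{2}.
\end{equation}
The Friedrichs inequality $\|\phi\|_{G}\leq c\|\nabla\phi\|_{G}$ holds in the
fixed cylinder $G=\mathbb{B}_{R}\times(-1/2,1/2)$ for all $\phi\in H^{1}(G)$
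vanishing on $\theta\times\{-1/2\}$. After dilation it reads
$\|f\|_{Q}\leq ch\|\nabla f\|_{Q}$. Moreover $\sigma_{2}\leq\sigma_{1}/h$, and
$\sup_{Q}\sigma_{1}\leq e^{2R}\inf_{Q}\sigma_{1}$ by (\ref{slow}). Thus
$\|\sigma_{2}f\|_{Q}\leq c\|\sigma_{1}\nabla f\|$, and (\ref{almost}) implies
$\|\sigma_{2}f\|\leq c\|\sigma_{1}\nabla f\|$.
\end{proof}

\subsection{Splitting the shear strain}

\begin{lemma}\label{split}
Let $w=w(y)>0$ be a Lipschitz function with $hw\leq\kappa$ and
$h|\nabla w|\leq\kappa w$ in $\omega$. Let $f,g\in H^{1}(\Omega_{h})$ with
$f=0$ on $\upsilon_{h}$, and put $\gamma=\partial_{z}f+\partial_{i}g$, where
$i=1$ or $2$. Then
\begin{equation}\label{spl}
h\|w\partial_{z}f\|+h\|w\partial_{i}g\|\leq c_{\kappa}
\big(\|wf\|+\|\partial_{i}f\|+\|\partial_{z}g\|+h\|w\gamma\|\big),
\end{equation}
where $c_{\kappa}$ depends only on $\kappa$.
\end{lemma}

\begin{proof}
Denote the sum in parentheses by $N$, and let $X=h\|w\partial_{z}f\|$. Define
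\[
f_{\pm}(y,z)=f\Big(y,\frac z2\pm\frac h4\Big),\qquad
Tf=\Big(\frac12+\frac zh\Big)f_{+}+\Big(\frac12-\frac zh\Big)f_{-},\qquad
v=f-Tf .
\]
We have $|Tf|^{2}\leq f_{+}^{2}+f_{-}^{2}$ and
$\|f_{+}\|^{2}+\|f_{-}\|^{2}=2\|f\|^{2}$, so the norm of $T$ in
$L^{2}(\Omega_{h})$ is at most $\sqrt2$. The operator $T$ commutes with
$\partial_{i}$ and with multiplication by $w$, while
\[
\partial_{z}Tf=\tfrac12T\partial_{z}f+h^{-1}(f_{+}-f_{-}).
\]
Consequently,
\begin{equation}\label{T}
h\|w\partial_{z}Tf\|\leq2^{-1/2}X+2N,\qquad h\|w\partial_{z}v\|\leq2X+2N,
\qquad\|wv\|+\|\partial_{i}v\|\leq3N .
\end{equation}

Since $Tf=f$ at $z=\pm h/2$ and $Tf=f=0$ on $\upsilon_{h}$, the function
$\phi=w^{2}v$ belongs to $H_{0}^{1}(\Omega_{h})$. The identity
$(\partial_{i}g,\partial_{z}\phi)=(\partial_{z}g,\partial_{i}\phi)$ holds for
$\phi\in C_{c}^{\infty}(\Omega_{h})$, and hence for this $\phi$ by density.
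Writing $f=Tf+v$ and $\partial_{z}f=\gamma-\partial_{i}g$, we obtain
\[
X^{2}=h^{2}(w\partial_{z}f,w\partial_{z}Tf)+h^{2}(w\gamma,w\partial_{z}v)
-h^{2}\big(\partial_{z}g,\partial_{i}(w^{2}v)\big).
\]
The assumptions on $w$ give
$h^{2}|\partial_{i}(w^{2}v)|\leq\kappa^{2}(|\partial_{i}v|+2w|v|)$. By
(\ref{T}), therefore,
\[
X^{2}\leq2^{-1/2}X^{2}+4XN+(2+6\kappa^{2})N^{2}.
\]
As $2^{-1/2}<1$, this yields $X\leq c_{\kappa}N$. Finally,
$h\|w\partial_{i}g\|\leq X+h\|w\gamma\|\leq X+N$.
\end{proof}

\subsection{The plate with a clamped edge}

\begin{theorem}\label{main}
There is a constant $K_{\bullet}$, independent of $h\in(0,h_{0}]$, such that
\[
|||u;\Omega_{h}|||_{\bullet}\leq K_{\bullet}\|\varepsilon(u)\|
\]
for every $u\in H^{1}(\Omega_{h})^{3}$ with $u=0$ on $\upsilon_{h}$ and
$u_{3}=0$ on $\theta_{h}$.
\end{theorem}

\begin{proof}
Let $\varepsilon'=(\varepsilon_{jk})_{j,k=1,2}$ and
\[
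\mathcal{E}(u)=\|\varepsilon'(u)\|+\|\varepsilon_{33}(u)\|
+h\|w_{1}\varepsilon_{13}(u)\|+h\|w_{1}\varepsilon_{23}(u)\| .
\]
By (\ref{slow}), $\mathcal{E}(u)\leq c\|\varepsilon(u)\|$. For almost every $z$
we have $u'(\cdot,z)\in H_{0}^{1}(\omega)^{2}$, so integration by parts in $y$
gives
$2\|\varepsilon'(u)\|^{2}=\|\nabla_{y}u'\|^{2}
+\|\operatorname{div}_{y}u'\|^{2}$.
Together with $\partial_{z}u_{3}=\varepsilon_{33}(u)$ and (\ref{H1}), this
shows that
\[
\|\nabla_{y}u'\|+\|\partial_{z}u_{3}\|+\|w_{1}u'\|\leq c\,\mathcal{E}(u).
\]
By (\ref{slow}), Lemma \ref{split} applies with $w=w_{1}$, $f=u_{i}$,
$g=u_{3}$ and $\gamma=2\varepsilon_{i3}(u)$. It gives
\[
h\|w_{1}\partial_{z}u'\|+h\|w_{1}\nabla_{y}u_{3}\|\leq c\,\mathcal{E}(u).
\]
Lastly, (\ref{H2}) and $hw_{1}\leq c$ give
\[
h\|w_{2}u_{3}\|\leq ch\|w_{1}\nabla_{y}u_{3}\|+c\|\partial_{z}u_{3}\|
\leq c\,\mathcal{E}(u).
\]
These are all the terms of (\ref{norm}). Thus
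\begin{equation}\label{refined}
|||u;\Omega_{h}|||_{\bullet}\leq c\,\mathcal{E}(u)
\leq K_{\bullet}\|\varepsilon(u)\|,
\end{equation}
as claimed.
\end{proof}

\begin{remark}
The hypothesis is weaker than in \cite{BCN}, because $u'$ need not vanish on
$\theta_{h}$: the plate may slide over its support. The logarithms in
(\ref{norm}) cannot be dropped, see \cite[Remark 3]{BCN}.
\end{remark}

\section{A free edge and several support areas\label{s3}}

Let $y^{1},\dots,y^{J}\in\omega$ be distinct points, $J\geq2$, and let
$B_{h}^{j}=\{y:|y-y^{j}|<ah\}$ with a fixed $a>0$. We take $h_{0}\leq1$ such
that the closures of the disks $B_{h_{0}}^{j}$ lie in $\omega$, and put
\[
\Theta_{h}=\bigcup_{j=1}^{J}B_{h}^{j}\times\{-h/2\},\qquad
\mathbf{S}_{hq}(y)=\max_{j}S_{hq}(y-y^{j}),\qquad L=1+|\ln h| .
\]
The norm $|||u;\Omega_{h}|||_{\odot}$ is defined by (\ref{norm}) with $1$ in
place of $s_{h}$ and $\mathbf{S}_{hq}$ in place of $S_{hq}$. The following
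estimate is proved in \cite[Theorem 4]{BCN} with the factor $L$ instead of
$L^{1/2}$.

\begin{theorem}\label{free}
Every $u\in H^{1}(\Omega_{h})^{3}$ vanishing on $\Theta_{h}$ satisfies
\begin{equation}\label{kfree}
|||u;\Omega_{h}|||_{\odot}\leq K_{\odot}(1+|\ln h|)^{1/2}\|\varepsilon(u)\|,
\end{equation}
with $K_{\odot}$ independent of $u$ and of $h\in(0,h_{0}]$.
\end{theorem}

In this section only, we use the classical Korn inequality
\cite[Ch.~III, \S3]{DL}, \cite{KO,Ni}. If $G\subset\mathbb{R}^{3}$ is a bounded
Lipschitz domain and $U\in H^{1}(G)^{3}$, there is a rigid motion
$r(x)=b+b'\times x$ such that
\begin{equation}\label{classical}
\|U-r;H^{1}(G)\|\leq c\|\varepsilon(U)\|_{G},
\end{equation}
with $c$ independent of $U$. For fields vanishing on a fixed nonempty open part
of $\partial G$, one may take $r=0$. The first half of the proof follows
\cite{Sh} and \cite[\S2.3]{BCN}, with the sharper bound (\ref{disk}). The
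second half is an application of (\ref{refined}).

\medskip

\begin{proof}
Let $E=\|\varepsilon(u)\|$, and fix $\chi\in C_{c}^{\infty}(\omega)$ equal to
one on all the disks $B_{h_{0}}^{j}$. With the origin placed at $y^{j}$,
formulas (\ref{div}) and (\ref{F1}) give
$\int_{\omega}\phi^{2}\operatorname{div}F_{1}\,dy
\leq4\|\nabla\phi\|_{\omega}^{2}$ for $\phi\in H_{0}^{1}(\omega)$. In
$B_{h}^{j}$ we have
$\operatorname{div}F_{1}\geq2h^{2}\rho^{-4}\ell^{-1}\geq(ch^{2}L)^{-1}$.
Replacing $\phi$ by $\chi\phi$, we find
\begin{equation}\label{disk}
\|\phi\|_{B_{h}^{j}}\leq chL^{1/2}\|\phi;H^{1}(\omega)\|,\qquad
\phi\in H^{1}(\omega).
\end{equation}

In $\Omega_{1}=\omega\times(-1/2,1/2)$ consider the field
$U(y,\zeta)=h^{1/2}(u',hu_{3})(y,h\zeta)$. Its strains are those of $u$
multiplied by $h^{1/2}$, $h^{3/2}$ or $h^{5/2}$, so
$\|\varepsilon(U)\|_{\Omega_{1}}\leq E$. By (\ref{classical}),
$\|U-r;H^{1}(\Omega_{1})\|\leq cE$ for some rigid motion $r$. On the cylinders
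$Z_{j}=B_{h}^{j}\times(-1/2,1/2)$ we have
\[
\|U-r\|_{Z_{j}}\leq chL^{1/2}E,\qquad
\|U\|_{Z_{j}}\leq\|u\|_{B_{h}^{j}\times(-h/2,h/2)}\leq chE .
\]
The first estimate follows from (\ref{disk}). The second is (\ref{classical})
with $r=0$, dilated from $\mathbb{B}_{a}\times(-1/2,1/2)$. Since $r$ is affine,
$r(y^{j},\zeta)$ is its mean value over $B_{h}^{j}$, and hence
\[
\sum_{j=1}^{2}\|r(y^{j},\cdot)\|_{(-1/2,1/2)}
\leq ch^{-1}\sum_{j=1}^{2}\|r\|_{Z_{j}}\leq cL^{1/2}E .
\]
A rigid motion vanishing at three noncollinear points is zero, so the left-hand
side is a norm on the six-dimensional space of rigid motions. Thus
$\|U;H^{1}(\Omega_{1})\|\leq cL^{1/2}E$. In terms of $u$, and since
$\|\partial_{z}u_{3}\|\leq E$, this gives
\begin{equation}\label{unw}
\|u'\|+\|\nabla_{y}u'\|+\|\partial_{z}u_{3}\|
+h\big(\|\partial_{z}u'\|+\|\nabla_{y}u_{3}\|+\|u_{3}\|\big)\leq cL^{1/2}E .
\end{equation}

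Outside the disks $B_{h_{0}}^{j}$ the weights $\mathbf{S}_{hq}$ are uniformly
bounded, and (\ref{unw}) suffices. Over these disks $u=\chi u$, so it remains
to estimate $|||\chi u;\Omega_{h}|||_{\odot}$. For each $j$ apply
(\ref{refined}) to $\chi u$, with the origin at $y^{j}$ and
$\theta=\mathbb{B}_{a}$. We have
\[
|\varepsilon'(\chi u)|\leq c\big(|\varepsilon'(u)|+|u'|\big),\quad
\varepsilon_{33}(\chi u)=\chi\varepsilon_{33}(u),\quad
\varepsilon_{i3}(\chi u)=\chi\varepsilon_{i3}(u)
+\tfrac12u_{3}\partial_{i}\chi,
\]
and $w_{1}\leq c$ on the support of $\nabla\chi$. Therefore
$\mathcal{E}(\chi u)\leq c(E+\|u'\|+h\|u_{3}\|)\leq cL^{1/2}E$. Since
$s_{h}\leq c$ and $\mathbf{S}_{hq}^{2}\leq\sum_{j}S_{hq}(\cdot-y^{j})^{2}$,
summation over $j$ proves (\ref{kfree}).
\end{proof}

\begin{remark}
The exponent $1/2$ in (\ref{kfree}) is optimal. This is shown by a logarithmic
cut-off of the kind used in \cite[Remark 5]{BCN}. For small $h$, let
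$d(y)=\min_{j}|y-y^{j}|$ and
\[
u=(\psi,0,0),\qquad
\psi(y)=\min\Big\{1,\ \frac{2}{|\ln h|}\ln_{+}\frac{d(y)}{ah}\Big\}.
\]
Then $u=0$ on $\Theta_{h}$, and $\psi=1$ where $d\geq a\sqrt h$. Hence
$|||u;\Omega_{h}|||_{\odot}^{2}\geq\|\mathbf{S}_{h1}\psi\|^{2}\geq h/c$, while
$\|\varepsilon(u)\|^{2}\leq\|\nabla_{y}\psi\|^{2}\leq4\pi Jh/|\ln h|$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCN} G. Buttazzo, G. Cardone, S.A. Nazarov, Thin elastic plates
supported over small areas. I: Korn's inequalities and boundary layers,
\emph{J. Convex Anal.} 23 (2016), 347--386. Statements are numbered as in
arXiv:1507.03903.

\bibitem{BCN2} G. Buttazzo, G. Cardone, S.A. Nazarov, Thin elastic plates
supported over small areas. II: Variational-asymptotic models,
arXiv:1601.04912.

\bibitem{DL} G. Duvaut, J.-L. Lions, \emph{Inequalities in Mechanics and
Physics}, Springer, Berlin, 1976.

\bibitem{HM} D. Harutyunyan, H. Mikayelyan, Weighted asymptotic Korn and
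interpolation Korn inequalities with singular weights, \emph{Proc. Amer. Math.
Soc.} 147 (2019), 3635--3647.

\bibitem{HR} D. Harutyunyan, A.M. Rodrigues, On weighted rigidity estimates for
bulk and thin domains, arXiv:2608.00863.

\bibitem{KO} V.A. Kondratiev, O.A. Oleinik, Boundary-value problems for the
system of elasticity theory in unbounded domains. Korn's inequalities,
\emph{Russian Math. Surveys} 43 (1988), no.~5, 65--119.

\bibitem{Le} J. Leray, \'Etude de diverses \'equations int\'egrales non
lin\'eaires et de quelques probl\`emes que pose l'hydrodynamique,
\emph{J. Math. Pures Appl.} 12 (1933), 1--82.

\bibitem{Na92} S.A. Nazarov, Korn inequalities which are asymptotically exact
for thin domains, \emph{Vestnik St. Petersburg Univ. Math.} 25 (1992), no.~2,
18--22.

\bibitem{Na08} S.A. Nazarov, Korn inequalities for elastic junctions of massive
bodies, thin plates, and rods, \emph{Russian Math. Surveys} 63 (2008), no.~1,
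35--107.

\bibitem{Ni} J.A. Nitsche, On Korn's second inequality, \emph{RAIRO Anal.
Num\'er.} 15 (1981), 237--248.

\bibitem{Sh} B.A. Shoikhet, On asymptotically exact equations of thin plates of
complex structure, \emph{J. Appl. Math. Mech.} 37 (1973), 867--877.

\end{thebibliography}

\end{document}
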